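\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\uB}{\underline{B}_T}
\newcommand{\oB}{\overline{B}_T}
\newcommand{\uW}{\underline{W}}
\newcommand{\oW}{\overline{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}{Remark}

\title{A Short Proof of the Hopf-Lax Formulae\\ for Optimal Ballistic Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a jointly convex Lagrangian $L$ on $\R^d\times\R^d$, Ghoussoub showed that optimal transport for the ballistic cost
$$
b_T(v,x)=\inf\Big\{\ip{v}{\gamma(0)}+\int_0^TL(\gamma,\dot\gamma)\,dt;\ \gamma(T)=x\Big\}
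$$
factors into a Brenier transport followed by a fixed-end transport with a concave potential. We obtain the formula, its attainment and the concavity together, by interchanging two infima. The argument needs neither Brenier's theorem nor absolute continuity, and a change of sign gives the maximizing case. The Hamilton-Jacobi duality and the description of optimal plans follow from the same identity.
\end{abstract}

\section{Introduction and main results}

Let $f$ be a Borel cost on $\R^d\times\R^d$ with values in $\R\cup\{+\infty\}$. The Monge-Kantorovich problem asks for the least value of $\int f\,d\pi$ over the set $\mK(\mu,\nu)$ of {\it plans}, the probability measures with marginals $\mu$ and $\nu$. We call an integral or a sum {\it defined} if it does not involve $\infty-\infty$, and a transport problem defined if the cost of every plan is. Two Borel functions $\phi_0,\phi_1$, finite $\mu$-a.e.\ and $\nu$-a.e.\ respectively, are {\it initial and final Kantorovich potentials} if
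$$
\phi_1(x)-\phi_0(y)\le f(y,x)
$$
wherever both are finite, with equality almost everywhere for some plan. That plan is then optimal (Lemma \ref{trunc}), and the potentials, when integrable, solve Kantorovich's dual problem.

The case where $f$ is the scalar product was settled by Brenier \cite{Br}, and the case where it is a least action by Bernard-Buffoni \cite{B-B} and Fathi-Figalli \cite{F-F}. The ballistic cost of Ghoussoub \cite{G} combines the two. We keep his setting: $M=M^*=\R^d$, $T>0$, and $L:M\times M\to\R\cup\{+\infty\}$ satisfies the following.

\begin{trivlist}
\item (A1) $L$ is proper, jointly convex and lower semi-continuous.
\item (A2) For some $\rho>0$ and all $x$, the set $\{p;\,L(x,p)<\infty\}$ is non-empty and at distance at most $\rho(1+|x|)$ from $0$.
\item (A3) $L(x,p)\ge\theta(\max\{0,|p|-\alpha|x|\})-\beta|x|$ for some constants $\alpha,\beta$ and some proper, non-decreasing, coercive (that is, superlinear) $\theta$.
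\end{trivlist}
Set $H(x,v)=\sup_p\{\ip vp-L(x,p)\}$ and $\tilde L(v,q)=L^*(q,v)$. The fixed-end cost is
$$
c_T(y,x)=\inf\Big\{\int_0^TL(\gamma,\dot\gamma)\,dt;\ \gamma(0)=y,\ \gamma(T)=x\Big\},
$$
and $\tilde c_T(v,w)$ is obtained from $\tilde L$ in the same way. Arcs are absolutely continuous, as in the work of Rockafellar and Wolenski \cite{R-W1,R-W2} on which \cite{G} relies. The ballistic cost is then
\begin{equation}\label{b}
b_T(v,x)=\inf_{y\in M}\{\ip vy+c_T(y,x)\}.
\end{equation}
We write $\uB$, $\uW$, $C_T$, $\tilde C_T$ for the infimal transport costs associated with $b_T$, $\ip\cdot\cdot$, $c_T$, $\tilde c_T$, and $\oB$, $\oW$ for the supremal ones associated with $b_T$, $\ip\cdot\cdot$.

{\it Throughout, (A1)--(A3) hold, and $\mu_0\in\mP(M^*)$, $\nu_T\in\mP(M)$ are any probability measures for which the ballistic transport problem is defined.}

The first result concerns the equations $\partial_tV+H(x,\nabla_xV)=0$ and $\partial_tW-H(\nabla_vW,v)=0$, with initial datum $V_0$ and final datum $W_T$. At the other end of $[0,T]$, their variational solutions are
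\begin{equation}\label{var}
V(T,x)=\inf_y\{V_0(y)+c_T(y,x)\},\qquad W(0,v)=\sup_w\{W_T(w)-\tilde c_T(v,w)\},
\end{equation}
where only points of finite cost compete. Concave and convex functions are proper and closed, and may take the value $-\infty$, respectively $+\infty$ (see Remark \ref{finite}). We denote by $\ell^*$ the Legendre transform of a convex $\ell$, and by $\tilde k(v)=\inf_y\{\ip vy-k(y)\}$ that of a concave $k$.

\begin{thm}\label{duality}
The following formulae hold, the extrema being over those data for which the sum of integrals is defined.
\begin{enumerate}
\item $\displaystyle\uB(\mu_0,\nu_T)=\sup\Big\{\int V(T,\cdot)\,d\nu_T+\int\tilde V_0\,d\mu_0;\ V_0\text{ concave on }M\Big\}$.
\item $\displaystyle\oB(\mu_0,\nu_T)=\inf\Big\{\int W_T^*\,d\nu_T+\int W(0,\cdot)\,d\mu_0;\ W_T\text{ convex on }M^*\Big\}$.
\end{enumerate}
\end{thm}

Let $\partial$ and $\tilde\partial$ denote sub- and superdifferentials. Let $\phi_T^H(y,v)$ be the set of values at time $T$ of the solutions of $\dot\gamma\in\partial_vH(\gamma,\eta)$, $-\dot\eta\in\tilde\partial_xH(\gamma,\eta)$ issued from $(y,v)$.

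\begin{thm}\label{attain}
\begin{enumerate}
\item If $\mu_0$ is absolutely continuous, there are an optimal plan $\pi$ for $\uB(\mu_0,\nu_T)$ and a concave $k$ on $M$ such that, for $\pi$-a.e.\ $(v,x)$, we have $(x,w)\in\phi_T^H(\nabla\tilde k(v),v)$ for some $w$.
\item If $\nu_T$ is absolutely continuous, there are an optimal plan $\pi$ for $\oB(\mu_0,\nu_T)$ and a convex $\ell$ on $M^*$ such that, for $\pi$-a.e.\ $(v,x)$, we have $(x,\nabla\ell^*(x))\in\phi_T^H(y,v)$ for some $y$.
\end{enumerate}
\end{thm}

In \cite{G}, these two results rest on the Hopf-Lax formulae on Wasserstein space \cite[Theorem 3]{G}, which are the main theorem of that paper and our main object. They involve the sum $\uW(\mu_0,\nu)+C_T(\nu,\nu_T)$ for every $\nu\in\mP(M)$. This sum keeps its ordinary meaning whenever it is defined. When it is not, a case that \cite{G} does not discuss, we add the two costs before integrating and read it as
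\begin{equation}\label{conv}
\inf_\lambda\int\big(\ip vy+c_T(y,x)\big)\,d\lambda(v,y,x),
\end{equation}
over those $\lambda$ with marginals $\mu_0,\nu,\nu_T$ for which the integral is defined. We treat $\oW-\tilde C_T$ likewise, with a supremum. Remarks \ref{integrable} and \ref{sharp} explain what happens if such terms are discarded instead.

\begin{thm}\label{interpol}
\begin{enumerate}
\item We have
\begin{equation}\label{HL1}
\uB(\mu_0,\nu_T)=\inf\{\uW(\mu_0,\nu)+C_T(\nu,\nu_T);\ \nu\in\mP(M)\},
\end{equation}
and there is a minimizer $\nu_0$ for which $C_T(\nu_0,\nu_T)$ has a concave initial Kantorovich potential.
\item We have
\begin{equation}\label{HL2}
\oB(\mu_0,\nu_T)=\sup\{\oW(\nu_T,\mu)-\tilde C_T(\mu_0,\mu);\ \mu\in\mP(M^*)\},
\end{equation}
and there is a maximizer $\mu_T$ for which $\tilde C_T(\mu_0,\mu_T)$ has a convex final Kantorovich potential.
\end{enumerate}
\end{thm}

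The proof in \cite{G} assumes $\mu_0$, respectively $\nu_T$, absolutely continuous. It gets one inequality from Brenier's theorem. For the other, it differentiates a potential, inverts a Legendre transform, and identifies the two resulting costs one at a time. All this is then repeated for (\ref{HL2}). Barton and Ghoussoub \cite[Theorem 1]{B-G} later derived the identity (\ref{HL1}) by gluing plans and selecting approximate minimizers in (\ref{b}). They assume finite first moments and a power growth condition on $L$, without joint convexity. Their treatment of attainment is a separate tightness estimate, and neither step produces the concave potential. For their version of Theorem \ref{duality} they add a minimax theorem, the duality of \cite{B-B} and a compactly supported marginal. Inf-convolutions of transports on compact spaces are studied in \cite{Bo-G}.

Here we take a potential $g$ for $b_T$ and minimize $g(v)+\ip vy+c_T(y,x)$ over $v$ and $y$ in both orders. This gives one chain of inequalities, (\ref{chain}) below, from which all of Theorem \ref{interpol} is read off. There is no Brenier map, no differentiation, no gluing, and no compactness argument for the intermediate measure. Theorems \ref{duality} and \ref{attain} follow without the results of \cite{B-B} and \cite{F-F}.

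The ingredients are not new. Our concave potential is the function $-g^*(-\,\cdot\,)$ that appears at the end of Ghoussoub's proof, and both the selection of an intermediate point and the three-variable integral in (\ref{conv}) occur in \cite{B-G}. Inserting a third potential between two given ones is how prices are built in hedonic equilibrium theory; see Chiappori, McCann and Nesheim \cite{C-M-N}. Our point is that this step, taken first, makes the others unnecessary.

\section{What is needed from Bolza duality}

Like the earlier proofs, we start from the classical properties of the pointwise costs. They involve no measures, and the third is used only for Theorem \ref{attain}.

\begin{prop}[Rockafellar-Wolenski \cite{R-W1,R-W2}]\label{RW}
Under (A1)--(A3):
\begin{enumerate}
\item $c_T$ and $\tilde c_T$ are proper and lower semi-continuous, and $b_T$ is finite and continuous.
\item $b_T(v,x)=\sup_w\{\ip wx-\tilde c_T(v,w)\}$.
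\item If $y\in\tilde\partial_vb_T(v,x)$ and $w\in\partial_xb_T(v,x)$, then $(x,w)\in\phi_T^H(y,v)$.
\end{enumerate}
\end{prop}

Applying (\ref{b}) at $u=v-ry/|y|$ (or $u=v$ if $y=0$) gives, for every $r>0$,
\begin{equation}\label{coercive}
\ip vy+c_T(y,x)\ge r|y|+\min_{|u-v|\le r}b_T(u,x).
\end{equation}
So the infimum in (\ref{b}) is attained. The graph of the set of minimizers is $\{(v,x,y);\,\ip vy+c_T(y,x)\le b_T(v,x)\}$, which is closed. A multifunction between Euclidean spaces with closed graph and non-empty values has a Borel selection \cite{K-R}. We may therefore fix a Borel map $Y=Y(v,x)$ with
\begin{equation}\label{Y}
b_T(v,x)=\ip v{Y}+c_T(Y,x).
\end{equation}

\section{The Hopf-Lax formulae}

We use two standard facts about transport plans, whose proofs we include to show that no moment condition enters. For compactly supported measures, the first is just the existence of optimal plans and potentials. Its proof is that of \cite{Mc,G-M}, with the chain construction of \cite{R,Ru}.

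\begin{lem}\label{exist}
Let $f:\R^d\times\R^d\to\R$ be continuous and $\mu,\nu\in\mP(\R^d)$. There are $\pi\in\mK(\mu,\nu)$ and a lower semi-continuous $g:\R^d\to\R\cup\{+\infty\}$ such that $h(x):=\inf_u\{g(u)+f(u,x)\}$ satisfies
$$
h(x)=g(v)+f(v,x)\in\R\qquad\text{for all }(v,x)\in\supp\pi.
$$
In particular, $g$ and $h$ are Kantorovich potentials.
\end{lem}

\noindent{\bf Proof:} Approximate $\mu$ and $\nu$ weakly by averages of $n$ Dirac masses, and let $\pi_n$ be the plan given by a cheapest pairing of the points. For $(v_0,x_0),\dots,(v_m,x_m)$ in $\supp\pi_n$ and $v_{m+1}=v_0$,
\begin{equation}\label{cycle}
\sum_{i=0}^m\big(f(v_i,x_i)-f(v_{i+1},x_i)\big)\le0.
\end{equation}
Indeed, for distinct pairs this says that a cyclic re-pairing is no cheaper, and every cycle splits into cycles of distinct pairs. The marginals are tight, so a subsequence of $(\pi_n)$ converges weakly to some $\pi\in\mK(\mu,\nu)$. Along it, each point of $\supp\pi$ is a limit of points of $\supp\pi_n$, so (\ref{cycle}) holds on $\supp\pi$.

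Fix $(v_0,x_0)\in\supp\pi$. Let $g(u)$ be the supremum of the sums in (\ref{cycle}) over all finite chains in $\supp\pi$ starting at $(v_0,x_0)$, now with $v_{m+1}=u$. Then $g$ is lower semi-continuous, $g>-\infty$ and $g(v_0)\le0$. Appending a pair $(v,x)\in\supp\pi$ to the chains gives
$$
g(u)\ge g(v)+f(v,x)-f(u,x)\qquad\text{for all }u.
$$
Thus $g(v)<\infty$ (take $u=v_0$), and $v$ attains the infimum defining $h(x)$. Finally, $h$ is upper semi-continuous, hence Borel.\eop

The second fact is obvious for integrable potentials. In general it is the truncation argument of \cite{S-T} and \cite[Lemma 1.1]{B-S}. Write $[t]_N=\max\{-N,\min\{t,N\}\}$. For real $s,t$,
\begin{equation}\label{mono}
[t]_N-[s]_N\ \text{ moves monotonically from $0$ to $t-s$ as $N$ goes from $0$ to $\infty$},
\end{equation}
because it is the signed length of the part of the segment from $s$ to $t$ lying in $[-N,N]$.

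\begin{lem}\label{trunc}
Let $\pi\in\mK(\mu,\nu)$, and let $\phi_0,\phi_1$ be Borel and finite $\mu$-a.e.\ and $\nu$-a.e.\ respectively. Then
$$
\int\big(\phi_1(x)-\phi_0(y)\big)\,d\pi=\lim_{N\to\infty}\Big(\int[\phi_1]_N\,d\nu-\int[\phi_0]_N\,d\mu\Big)
$$
whenever the left side is defined. Consequently, in a defined transport problem, a plan on which two Kantorovich potentials achieve equality is optimal.
\end{lem}

\noindent{\bf Proof:} By (\ref{mono}), monotone convergence applies to the positive and negative parts of $[\phi_1(x)]_N-[\phi_0(y)]_N$. This gives the formula, whose right side does not depend on $\pi$. If two potentials for a cost $f$ achieve equality on $\pi$, then for any plan $\sigma$ with $\int f\,d\sigma<+\infty$ we get
$\int f\,d\pi=\int(\phi_1-\phi_0)\,d\pi=\int(\phi_1-\phi_0)\,d\sigma\le\int f\,d\sigma$.\eop

\noindent{\bf Proof of Theorem \ref{interpol}:} 1) Take $\pi,g,h$ from Lemma \ref{exist} for $b_T,\mu_0,\nu_T$, so that $\pi$ is optimal. Put
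\begin{equation}\label{k}
\nu_0=Y_\#\pi,\qquad k(y)=\inf_v\{g(v)+\ip vy\}.
\end{equation}
As an infimum of affine functions, $k$ is concave and upper semi-continuous. Minimizing $g(v)+\ip vy+c_T(y,x)$ over $v$ and $y$ in both orders gives
\begin{equation}\label{swap}
\inf_v\{g(v)+b_T(v,x)\}=\inf_y\{k(y)+c_T(y,x)\},
\end{equation}
where $y$ ranges over the points with $c_T(y,x)<\infty$. The left side is $h(x)$. Hence, for all such $y$ and all $v$,
\begin{equation}\label{chain}
h(x)\ \le\ k(y)+c_T(y,x)\ \le\ g(v)+\ip vy+c_T(y,x).
\end{equation}
For $(v,x)\in\supp\pi$ and $y=Y(v,x)$, the right end is $g(v)+b_T(v,x)=h(x)\in\R$. Both inequalities are then equalities:
\begin{equation}\label{equal}
k(Y)-g(v)=\ip vY\quad\text{and}\quad h(x)-k(Y)=c_T(Y,x)\qquad\pi\text{-a.e.}
\end{equation}
So $(g,k)$ are Kantorovich potentials for $\uW(\mu_0,\nu_0)$, with plan $(v,Y)_\#\pi$, and $(k,h)$ are Kantorovich potentials for $C_T(\nu_0,\nu_T)$, with plan $(Y,x)_\#\pi$. This proves the assertion on concavity. If the sum at $\nu_0$ is defined, these plans are optimal by Lemma \ref{trunc}, and (\ref{Y}) gives
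$$
\uW(\mu_0,\nu_0)+C_T(\nu_0,\nu_T)=\int b_T\,d\pi=\uB(\mu_0,\nu_T).
$$

Now let $\nu$ be arbitrary, and let $\sigma\in\mK(\mu_0,\nu)$ and $\tau\in\mK(\nu,\nu_T)$ have costs less than $+\infty$. Since $c_T$ is finite $\tau$-a.e., (\ref{chain}) shows that $k$ is finite $\nu$-a.e. Apply Lemma \ref{trunc} to $\pi$, $\sigma$ and $\tau$. The terms $\int[k]_N\,d\nu$ cancel, so
\begin{equation}\label{lower}
\begin{aligned}
\uB(\mu_0,\nu_T)=\int(h-g)\,d\pi&=\int(k-g)\,d\sigma+\int(h-k)\,d\tau\\
&\le\int\ip vy\,d\sigma+\int c_T\,d\tau.
\end{aligned}
\end{equation}
Thus $\uB(\mu_0,\nu_T)\le\uW(\mu_0,\nu)+C_T(\nu,\nu_T)$ whenever the sum is defined.

For a sum read as (\ref{conv}), both conclusions are immediate: the integrand is at least $b_T(v,x)$, with equality for $\lambda=(v,Y,x)_\#\pi$.

\smallskip
2) In constructing $Y$ and proving part 1, we used only that $c_T$ is lower semi-continuous and that the function (\ref{b}) is finite and continuous. By Proposition \ref{RW}, the costs
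\begin{equation}\label{flip}
c'(z,v):=\tilde c_T(v,-z),\qquad b'(x,v):=-b_T(v,x)=\inf_z\{\ip xz+c'(z,v)\}
\end{equation}
have the same properties. Apply part 1 to them, with $\mu_0$ and $\nu_T$ exchanged, and substitute $w=-z$. The three transport costs become $-\oB$, $-\oW$ and $\tilde C_T$, which gives (\ref{HL2}) and a maximizer $\mu_T$. If $(k',h')$ are the potentials found for $c'$, then $-h'$ and the convex function $\ell(w)=-k'(-w)$ are initial and final potentials for $\tilde C_T(\mu_0,\mu_T)$.\eop

\section{The Hamilton-Jacobi duality}

Identity (\ref{swap}) holds for any $g:M^*\to\R\cup\{+\infty\}$ that is finite somewhere. In view of (\ref{var}), it says that
\begin{equation}\label{HJ}
V_0=\inf_v\{g(v)+\ip v\cdot\}\quad\text{implies}\quad V(T,\cdot)=\inf_v\{g(v)+b_T(v,\cdot)\}.
\end{equation}
Clearly $\tilde V_0\ge-g$ as well. Every concave $V_0$ has this form, with $g=-\tilde V_0$, so $V(T,\cdot)$ is always Borel.

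\medskip
\noindent{\bf Proof of Theorem \ref{duality}:} Testing both infima at $y=Y(v,x)$ gives $V(T,x)+\tilde V_0(v)\le b_T(v,x)$. Hence the supremum in part 1 is at most $\uB(\mu_0,\nu_T)$, and we may assume $\uB(\mu_0,\nu_T)>-\infty$. Let $\pi,g,h,k$ be as in Section 3. If $g$ and $h$ are integrable, $V_0=k$ gives equality by (\ref{HJ}). In general we truncate them, as follows.

Apply Lemma \ref{exist} to the cost $\min\{b_T,0\}$, which is now integrable for every plan, and call the result $\pi_0,g_0,h_0$. Since $\sup h_0\le\inf g_0$, we may subtract a common constant so that $h_0\le0\le g_0$. Then $|h_0|+|g_0|=|\min\{b_T,0\}|$ on $\supp\pi_0$, so $g_0$ and $h_0$ are integrable. Define the integrable functions
$$
g_N=g_0+[g-g_0]_N,\qquad h_N=h_0+[h-h_0]_N,
$$
with $g_N=+\infty$ and $h_N=-\infty$ on the null sets where one of the functions involved is infinite. Off these sets, (\ref{mono}) shows that $h_N(x)-g_N(v)$ moves monotonically from $h_0(x)-g_0(v)$ to $h(x)-g(v)$. It is therefore at most $b_T(v,x)$, and it increases to $b_T(v,x)$ $\pi$-a.e.

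Let $V_0$ be built from $g_N$ as in (\ref{HJ}). Then $V(T,\cdot)\ge h_N$, so $V_0$ is proper, and $\tilde V_0\ge-g_N$. Hence
$$
\int V(T,\cdot)\,d\nu_T+\int\tilde V_0\,d\mu_0\ \ge\ \int(h_N-g_N)\,d\pi\ \longrightarrow\ \int b_T\,d\pi=\uB(\mu_0,\nu_T).
$$
For part 2, apply this to the costs (\ref{flip}), with $V_0(z)=-W_T(-z)$. Then $\tilde V_0=-W_T^*$ and $\inf_z\{V_0(z)+c'(z,v)\}=-W(0,v)$.\eop

\section{Optimal plans and the Hamiltonian flow}

\noindent{\bf Proof of Theorem \ref{attain}:} Keep $\pi,g,k$ from Section 3. The concave function $\tilde k\ge-g$ is finite $\mu_0$-a.e. Since $\mu_0$ is absolutely continuous and the boundary of a convex set is Lebesgue-null, $\tilde k$ is differentiable $\mu_0$-a.e. At a point $v$ of differentiability,
\begin{equation}\label{grad}
k(y)-g(v)=\ip vy\quad\text{implies}\quad y=\nabla\tilde k(v),
\end{equation}
because $-g\le\tilde k\le\ip\cdot y-k(y)$, with equality at $v$. By (\ref{equal}), $Y=\nabla\tilde k(v)$ $\pi$-a.e. Next, (\ref{b}) and (\ref{Y}) show that $Y\in\tilde\partial_vb_T(v,x)$. The finite convex function $b_T(v,\cdot)$ has a subgradient $w$ at $x$, and Proposition \ref{RW}(3) gives part 1.

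For the costs (\ref{flip}), the same argument shows that $-\nabla\ell^*(x)$ is almost everywhere a supergradient of $-b_T(v,\cdot)$ at $x$. That is, $\nabla\ell^*(x)\in\partial_xb_T(v,x)$. Choosing any $y\in\tilde\partial_vb_T(v,x)$ gives part 2.\eop

If each Hamiltonian trajectory is determined by either of its end-points, as when $H$ is $C^2$, these plans are induced by maps and solve the corresponding Monge problems.

\section{Integrability and finiteness}

The proofs are complete. The following remarks show that our conventions about infinite values lose nothing, and that they are needed. We state them for the minimizing problem; (\ref{flip}) carries them over to the maximizing one.

\begin{rmk}\label{integrable}\rm
Let $\mu_0,\nu_T$ have finite first moments and let $\uB(\mu_0,\nu_T)$ be finite. {\it The ordinary sum at $\nu_0$ is defined if and only if $\ip vY\in L^1(\pi)$, and in that case the potentials $g,k,h$ are integrable.}

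If the sum is defined, then $\int\ip vY\,d\pi=\uW(\mu_0,\nu_0)$ is finite. Conversely, suppose that $\ip vY$, and hence $c_T(Y,x)$, is integrable. We have $\ip uY\ge b_T(u,x)-c_T(Y,x)$, and $b_T(u,\cdot)$ has an affine minorant. Taking $u=\pm e_i$ gives $Y\in L^1(\pi)$. By (\ref{k}), $k$ has an affine majorant and $g$ an affine minorant. So (\ref{equal}) makes $k$ and $g$ integrable, and then $h$. The bounds $k-g\le\ip\cdot\cdot$ and $h-k\le c_T$, with (\ref{equal}), now show that both transport costs are defined and finite.

By (\ref{coercive}) with $r=1+|v|$, the condition holds if both measures are compactly supported. It also holds if $|b_T|\le K(1+|v|^p+|x|^p)$ and both have finite moments of order $p\ge1$.
\end{rmk}

\begin{rmk}\label{sharp}\rm
Suppose undefined sums are discarded from (\ref{HL1}). Our proof then gives Theorem \ref{interpol}(1) whenever the sum at $\nu_0$ is defined. For absolutely continuous $\mu_0$ and finite $\uB(\mu_0,\nu_T)$, {\it this is every case in which the statement is true.} Indeed, let $\nu$ have a defined sum equal to $\uB(\mu_0,\nu_T)$. In (\ref{lower}), take $\sigma$ optimal (Lemmas \ref{exist} and \ref{trunc}) and minimize over $\tau$. This gives $\int(k-g)\,d\sigma\ge\int\ip vy\,d\sigma$, so $k(y)-g(v)=\ip vy$ $\sigma$-a.e. By (\ref{grad}), $\nu=(\nabla\tilde k)_\#\mu_0=\nu_0$.

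The exception does occur. Let $d=T=1$, $L(x,p)=\cosh^*(p)$, $\nu_T=\delta_0$, and let $\mu_0$ have density proportional to $1/((1+v^2)\cosh v)$. Then $b_T(v,0)=-\cosh v$ is integrable, while $vY=-v\sinh v$ is not. So the attainment asserted in \cite[Theorem 3]{G} requires either an integrability hypothesis or a reading such as (\ref{conv}).
\end{rmk}

\begin{rmk}\label{finite}\rm
If $\mu_0$ has a finite first moment, real-valued $V_0$ suffice in Theorem \ref{duality}(1). Just replace $g_N$, which has an affine minorant, by $g_N+\Theta/N$, where $\Theta\ge0$ is finite, superlinear and $\mu_0$-integrable. If $\mu_0$ has no first moment, then $\int\tilde V_0\,d\mu_0=-\infty$ for every real-valued concave $V_0$.

If $\mu_0$ has compact support, setting $g=+\infty$ off $\supp\mu_0$ makes $k$ real-valued and Lipschitz. In general, however, the function $k$ of Theorem \ref{attain} must be allowed the value $-\infty$. Take $L(x,p)=0$ for $p=0$ and $+\infty$ otherwise, $\nu_T=\delta_0$, and $\mu_0$ Gaussian. Trajectories are constant, so $\nabla\tilde k=0$ a.e., which forces $k=-\infty$ away from $0$.
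\end{rmk}

\end{document}
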